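\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\CC{\mathcal{C}}
\def\KK{\mathcal{K}}
\def\NN{\mathcal{N}}
\def\eps{\epsilon}
\def\argmin{\mathop{\rm argmin}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Confidence Sets for the Optimal Nonlinear Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a Gaussian vector in $\R^n$ and a family of estimators of its mean, we ask for a confidence set containing the estimators of minimal risk. For projection estimators, Rohde and D\"umbgen (2013) obtained such sets with a logarithmic remainder in the oracle inequality, whereas honest confidence balls have squared radius of order $\sigma^2\sqrt n$ at best. We treat arbitrary Lipschitz estimators, which include all convex penalized least squares estimators. For $M$ candidates we construct finite-sample confidence sets whose members all have risk at most $1+\varepsilon$ times the minimum, plus a remainder of order $\sigma^2(n^{1/4}\sqrt{\log M}+\log M)$. The order $n^{1/4}$ cannot be improved, even for two candidates. For the Lasso with an arbitrary design and polynomially many predictors, a second construction attains a polylogarithmic remainder.
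\end{abstract}

%========================
\section{Introduction}
%========================

Most estimators of a high-dimensional signal involve the choice of a penalty and of a tuning parameter. Different choices often fit the data about equally well, and one would like to know which of them can be ruled out. This paper is about confidence statements for the best choice when the competing estimators are nonlinear.

Suppose that we observe $X=\theta+\eps$ with unknown $\theta\in\R^n$ and $\eps\sim\NN_n(0,\sigma^2I_n)$. For the moment $\sigma$ is known. The candidates are estimators $g_c(X)$, $c\in\CC$, with loss and risk
$$
 L(c):=\|g_c(X)-\theta\|^2,\qquad R(c):=\Ex_\theta L(c).
$$
Let $L_*$ and $R_*$ be the minima over $\CC$, and let $\KK(\theta):=\argmin_{c\in\CC}R(c)$. The main examples are the estimators
\begin{equation}\label{prox}
 g_\lambda(x):=\argmin_{y\in\R^n}\Bigl(\tfrac12\|x-y\|^2+\lambda P(y)\Bigr)
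\end{equation}
with a proper, lower semicontinuous, convex penalty $P$. They are $1$-Lipschitz. They include the fitted values of the Lasso, the group Lasso and the elastic net for any design, as well as total variation denoising, singular value thresholding and least squares under convex shape constraints.

For linear candidates, point estimators mimic the best one up to a remainder $\sigma^2\log|\CC|$; see Birg\'e and Massart (2001) and Bellec (2018). Confidence balls for $\theta$ adapt far less. By Li (1989) their squared radius is at least of order $\sigma^2\sqrt n$, and smaller balls require restrictions on $\theta$ (Baraud, 2004; Cai and Low, 2006; Robins and van der Vaart, 2006).

Rohde and D\"umbgen (2013) proposed to bridge this gap by changing the target. They asked for a set $\hat\KK\subset\CC$ such that
\begin{equation}\label{level}
 \Pr_\theta\bigl(\KK(\theta)\subset\hat\KK\bigr)\ \ge\ 1-\alpha\quad\text{for all }\theta\in\R^n,
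\end{equation}
and, with $A_n$ and $B_n$ bounded by powers of $\log n$,
\begin{equation}\label{quality}
 \max_{c\in\hat\KK}R(c)\ =\ O_p(A_n)\,R_*+O_p(B_n)\,\sigma^2 ,
\end{equation}
and likewise for the losses. They solved this problem for coordinate projections, with $A_n=1$ and $B_n=\log|\CC|$. Their arguments use the noncentral $\chi^2$ distribution of the risk estimates, as do the confidence sets of Cui and Yang (2026) for near-optimal linear models.

Less is known about nonlinear candidates. Bellec and Zhang (2021) computed the variance of Stein's unbiased risk estimate. They derived confidence regions for the loss and oracle inequalities for selection among Lipschitz estimators; see also Barnhard (2026). This variance involves the trace of the squared Jacobian, which may be of order $n$ even if the risk is bounded. For i.i.d.\ data there are asymptotic model confidence sets (Hansen et al., 2011; Lei, 2020; Kissel and Lei, 2022). Those based on cross-validation need stability conditions, and Bayle et al.\ (2026) showed that such conditions can fail for the comparison of two Lasso fits. We are not aware of earlier results on (\ref{level})--(\ref{quality}) for nonlinear candidates.

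We show that a new barrier appears, at the square root of Li's. Write $M:=|\CC|$.
\begin{itemize}
\item For arbitrary Lipschitz candidates, (\ref{level})--(\ref{quality}) can be achieved with $A_n=1$ and $B_n=n^{1/4}\sqrt{\log(eM)}+\log(eM)$. This extends to the regularization path of any convex penalty.
\item There are two Lasso estimators for which $B_n$ must be at least of order $n^{1/4}$, whatever $A_n$ is. For designs with $p$ columns the lower bound is $\min(n^{1/4},\sqrt{\log p})$.
\item For the Lasso with any design, and for other polyhedral estimators, one can achieve $A_n=1$ and $B_n=\log^3(npM)$.
\end{itemize}
For a bounded number of Lipschitz candidates, the optimal remainder is therefore of exact order $\sigma^2n^{1/4}$. For the Lasso with polynomially many tuning parameters, a polylogarithmic remainder is attainable for all designs if and only if $\log p$ is bounded by a power of $\log n$.

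Section~\ref{sec:toy} explains both sides of the problem in simple examples. Section~\ref{sec:lip} treats Lipschitz candidates and contains the lower bound, and Section~\ref{sec:poly} treats polyhedral candidates. The proofs are in Section~\ref{sec:proofs}, and the classical facts they use are listed in Section~\ref{sec:aux}.

%========================
\section{A toy problem}\label{sec:toy}
%========================

Let $\sigma=1$, and let $\xi\sim\NN_n(0,I_n)$ be independent of $X$. For small $t>0$ put $\rho:=1-t$ and $q:=\sqrt{1-\rho^2}$. Then $Y:=X+(q/\rho)\xi$ and $X-(\rho/q)\xi$ are independent observations of $\theta$, so one may fit on the first and validate on the second. This device is well known; see Robins and van der Vaart (2006), Oliveira et al.\ (2021) and Leiner et al.\ (2025). The validation noise has variance of order $1/t$, so $t$ should not be too small.

Unfortunately the fit on $Y$ may have little to do with the fit on $X$. Take $P(y)=\|y\|$ in (\ref{prox}), so that $g_\lambda(x)=(1-\lambda/\|x\|)_+\,x$. If $\lambda=\sqrt n$ and $\theta=0$, the risk of $g_\lambda(X)$ is at most $1$. The risk of $g_\lambda(Y)$ is of order $t^2n$ as soon as $t\gg n^{-1/2}$. The remedy is to change the estimator together with the noise level. Indeed $g_{\lambda/\rho}(Y)=g_\lambda(\rho Y)/\rho$, and $\rho Y$ has the same law as $X$. So the risk changes only by the factor $\rho^{-2}$. Proposition~\ref{prop:coupling} below provides such a correction for every Lipschitz estimator and every $\theta$.

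A second difficulty cannot be removed. Let $v$ be a unit vector and $\theta=rv$ with large $r$. Compare the estimator $0$ with $(\ip{v}{X}-b)_+\,v$, where $b-r$ is a large constant. The two coincide except on an event of small, fixed probability. Yet this event gives the second estimator an advantage of order $r$ in risk. If $v$ is hidden among roughly $e^{r^2/2}$ directions, then with high probability the data look as if $\theta=0$. Such hiding is possible as long as $r$ is below Li's radius $n^{1/4}$.

%========================
\section{Confidence regions for Lipschitz candidates}\label{sec:lip}
%========================

Let $\CC$ have $M$ elements, and suppose that every $g_c:\R^n\to\R^n$ is Lipschitz with constant $\kappa\ge1$. The letter $K$ denotes constants which depend only on $\kappa$ and may change from line to line.

Let $\xi\sim\NN_n(0,\sigma^2I_n)$ be independent of $X$. For $t\in(0,1/2]$ put $\rho=\rho_t:=1-t/\kappa$ and $q=q_t:=\sqrt{1-\rho^2}$, and define
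$$
 X'_t:=\rho X+q\xi=\rho\theta+\eps'_t,\qquad X''_t:=X-(\rho/q)\xi=\theta+\eps''_t/q .
$$
Here $\eps'_t:=\rho\eps+q\xi$ and $\eps''_t:=q\eps-\rho\xi$ are independent with law $\NN_n(0,\sigma^2I_n)$. We refit candidate $c$ by solving
\begin{equation}\label{fix}
 h\ =\ g_c\bigl(X'_t+(1-\rho)h\bigr).
\end{equation}

\begin{proposition}[Coupling]\label{prop:coupling}
Equation (\ref{fix}) has a unique solution $h_{c,t}$. The family $(h_{c,t})_{c\in\CC}$ is independent of $\eps''_t$, and for every $\theta$,
$$
 \bigl\|h_{c,t}-g_c(\theta+\eps'_t)\bigr\|\ \le\ t\,\|h_{c,t}-\theta\| .
$$
\end{proposition}

Thus $h_{c,t}$ is close, relative to its own error, to an unobserved exact replicate of $g_c(X)$. For the estimators (\ref{prox}) and $\kappa=1$, the solution is simply $g_{\lambda/\rho}(X'_t/\rho)$. Equation (\ref{fix}) is a form of the resolvent identity of convex analysis, which Nguyen et al.\ (2018) used to transfer denoisers between noise levels.

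Our risk estimator is
$$
 \hat R_t(c):=\|X''_t-h_{c,t}\|^2-n\sigma^2/q_t^2 .
$$
The error of its differences depends on the unknown size of the risks, so we need a pilot bound for these. Put $u:=\log(10/\alpha)$, $x:=u+2\log M$ and
$$
 \eta:=\kappa\sigma(1+\sqrt{2x}),\qquad w_t:=\sigma\sqrt{2\kappa x/t},\qquad \zeta:=4\kappa\sigma^2(\sqrt{nu}+u).
$$
The pilot bound for $\sqrt{R(c)}$ uses the split with $t=1/2$:
$$
 \hat r_c:=\eta+\tfrac32\Bigl(w_{1/2}+\bigl(\hat R_{1/2}(c)+\zeta+w_{1/2}^2\bigr)_+^{1/2}\Bigr).
$$
Finally let
\begin{equation}\label{Gamma}
 \hat\Gamma(c,c'):=2w_t\|h_{c,t}-h_{c',t}\|+\hat b_c+\hat b_{c'},\qquad \hat b_c:=6(t\hat r_c+\eta)(\hat r_c+\eta).
\end{equation}

\begin{theorem}\label{thm:intervals}
Let $\theta\in\R^n$ and $t\in(0,1/2]$, and put $B:=\sigma^2(t\sqrt{nu}+x/t)$. With probability at least $1-\alpha$, simultaneously for all $c,c'\in\CC$ and with $S:=R(c)+R(c')$,
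$$
 \bigl|\hat R_t(c)-\hat R_t(c')-\bigl(R(c)-R(c')\bigr)\bigr|\ \le\ \hat\Gamma(c,c')\ \le\ K\bigl(tS+\sqrt{BS}+B\bigr).
$$
\end{theorem}

These simultaneous confidence intervals for risk differences lead to the set
\begin{equation}\label{Khat}
 \hat\KK:=\bigl\{c\in\CC:\ \hat R_t(c)-\hat R_t(c')\le\hat\Gamma(c,c')\ \text{for all }c'\in\CC\bigr\}.
\end{equation}

\begin{theorem}\label{thm:oracle}
The set $\hat\KK$ satisfies (\ref{level}) for every $t\in(0,1/2]$. There is a constant $t_o=t_o(\kappa)>0$ such that for $t\le t_o$ and every $\theta$, with probability at least $1-\alpha$,
\begin{align}
 \max_{c\in\hat\KK}R(c)&\ \le\ (1+Kt)R_*+K\sqrt{BR_*}+KB,\label{oracleR}\\
 \max_{c\in\hat\KK}L(c)&\ \le\ (1+Kt)L_*+K\sqrt{BL_*}+KB.\label{oracleL}
\end{align}
If $\alpha$ and $\kappa$ are fixed and $t=\min\bigl(t_o,\,n^{-1/4}\sqrt{\log(eM)}\bigr)$, then (\ref{quality}) holds with
$$
 A_n=1,\qquad B_n=n^{1/4}\sqrt{\log(eM)}+\log(eM).
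$$
\end{theorem}

With this choice of $t$ and $\log M=o(\sqrt n)$, all members of $\hat\KK$ are optimal up to a factor $1+o_p(1)$ whenever $R_*/(\sigma^2B_n)\to\infty$. Taking $t$ as the minimum of this value and a small constant gives the factor $1+\varepsilon$ for any $M$.

A continuous tuning parameter can be handled as well. Consider (\ref{prox}) with $\lambda\in\Lambda:=[\lambda_0,\lambda_1]\subset(0,\infty)$. Let $\CC$ consist of the points $\lambda_0(1+n^{-3})^j$, $j\ge0$, lying in $\Lambda$. Write $[\lambda]$ for the largest of them not exceeding $\lambda$.

\begin{corollary}\label{cor:path}
Let $1/n\le t\le t_o$, and let $\hat\Lambda$ be the set of all $\lambda\in\Lambda$ such that $\hat R_t([\lambda])-\hat R_t(c')\le2\hat\Gamma([\lambda],c')$ for all $c'\in\CC$. With probability at least $1-\alpha$, the set $\hat\Lambda$ contains every minimizer of $R$ over $\Lambda$, and (\ref{oracleR}) holds for $\hat\Lambda$ with $R_*=\min_\Lambda R$.
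\end{corollary}

If $\log(\lambda_1/\lambda_0)$ is polynomial in $n$, the choice $t=n^{-1/4}\sqrt{\log n}$ gives $B_n=n^{1/4}\sqrt{\log n}$ for every convex penalty.

\subsection*{A least favourable family of candidates}

For a matrix $D\in\R^{n\times p}$, the Lasso fit is $g_\lambda(X):=D\hat\beta$, where $\hat\beta$ minimizes $\frac12\|X-D\beta\|^2+\lambda\|\beta\|_1$. We set $g_\infty:=0$.

\begin{theorem}\label{thm:lower}
For every $\varepsilon\in(0,1)$ there are constants $c_o>0$ and $n_o$ such that for all $n,p\ge n_o$ some $D\in\R^{n\times p}$ has the following property. Let $\Lambda$ be a finite subset of $(0,\infty]$, or a compact subinterval of $(0,\infty)$, with $\sigma\in\Lambda$. Let $\hat\KK$ be any, possibly randomized, set satisfying (\ref{level}) for the Lasso fits $(g_\lambda)_{\lambda\in\Lambda}$. Then at $\theta=0$,
$$
 \Pr_0\Bigl(\sup_{\lambda\in\hat\KK}R(\lambda)\ \ge\ c_o\,\sigma^2\min\bigl(n^{1/4},\sqrt{\log p}\bigr)\Bigr)\ \ge\ 1-\alpha-\varepsilon ,
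$$
whereas $R(\infty)=0$ and $R(n\sigma)\le\sigma^2e^{-n}$.
\end{theorem}

Take $p\ge e^{\sqrt n}$. With $\Lambda=\{\sigma,\infty\}$ we have $R_*=0$ at $\theta=0$, so no factor $A_n$ can make up for a remainder $B_n=o(n^{1/4})$. Hence Theorem~\ref{thm:oracle} is optimal for bounded $M$. With $\Lambda=[\sigma,n\sigma]$ we see that Corollary~\ref{cor:path} is optimal up to the factor $\sqrt{\log n}$. We do not know whether the factor $\sqrt{\log M}$ is needed, and we do not claim that the terms $tR_*$ and $\sqrt{BR_*}$ are optimal.

\paragraph{Remark (Selection versus inference).}
The term $n^{1/4}$ is entirely the price of coverage. If $\hat c$ minimizes $\hat R_t$, then (\ref{dr}) and (\ref{diff}) below give
$$
 \sqrt{R(\hat c)}\ \le\ (1+4t)\sqrt{R_*}+K\sigma\sqrt{x/t}
$$
with probability at least $1-\alpha$, and this bound is free of $n$.

\paragraph{Remark (Some regularity is necessary).}
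Let $n=\sigma=1$ and $\delta>0$. Put $g_1:=0$ and $g_2(y):=\delta+A\,1\{y<-T\}$, where $A>0$ solves $A^2\Phi(-T-\delta)=\delta^2/2$. Then $g_2$ is optimal at $\theta=\delta$. So (\ref{level}) forces $\Pr_0(2\in\hat\KK)\ge1-\alpha-\delta$. At $\theta=0$, however, $R_*=0$ while $R(2)\to\infty$ as $T\to\infty$.

\paragraph{Remark (Removing the randomization).}
Let $\tilde\KK:=\{c:\Pr(c\in\hat\KK\mid X)>1/2\}$. By Markov's inequality, with probability at least $1-2\alpha$ the event of Theorem~\ref{thm:intervals} has conditional probability greater than $1/2$ given $X$. In that case $\tilde\KK$ contains $\KK(\theta)$ and satisfies (\ref{oracleR}).

\paragraph{Remark (Variance estimation).}
Suppose that $\sigma$ is unknown and that $m\hat\sigma^2/\sigma^2\sim\chi^2_m$ is independent of $X$, with $m\ge n$. Let $U$ be an independent uniform unit vector in $\R^m$. The first $n$ coordinates of $\sqrt m\,\hat\sigma U$ have exactly the law required of $\xi$. Now use an upper confidence bound for $\sigma$ in $\eta$, $w_t$ and $\zeta$, and a lower one in $\hat R_{1/2}$. If both bounds hold with probability $1-\alpha'$, the level becomes $1-\alpha-\alpha'$. Since $\hat R_{1/2}$ increases only by $O_p(\sigma^2\sqrt n)$, the order of $B_n$ is unchanged.

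%========================
\section{Confidence sets in case of polyhedral candidates}\label{sec:poly}
%========================

The design in Theorem~\ref{thm:lower} needs exponentially many columns to reach $n^{1/4}$. We now show that for designs of polynomial size the barrier disappears.

Fix vectors $a_1,\dots,a_p\in\R^n$. We call $g$ \emph{polyhedral} if $g(y)=y-\Pi_Q(y)$, where $\Pi_Q$ is the metric projection onto a nonempty set
$$
 Q=\{z:\ip{a_j}{z}\le b_j\ \text{for }j=1,\dots,p\},\qquad b_j\in(-\infty,\infty].
$$
The Lasso is of this form, with the columns of the design and their negatives as the $a_j$. So are the weighted Lasso, nonnegative least squares, and univariate isotonic regression, convex regression and trend filtering. We impose no condition on the $a_j$.

Near almost every $y$, such a map is affine. Its Jacobian is the orthogonal projection onto a subspace $V(y)$ which contains $g(y)$ and is spanned by some of the $a_j$; see Section~\ref{sec:aux}. For the Lasso, $V(y)$ is the span of the active columns.

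Suppose that all $g_c$ are polyhedral with the same $a_1,\dots,a_p$, and write $V_c$ for the corresponding subspaces. We take $\kappa=1$, and then $h_{c,t}=g_c(X'_t)/(1-t)$. The idea is that only the part of the error lying in a span of few $a_j$ affects the comparison of risks, and this part can be bounded from the data. Let $\|y\|_{(k)}$ be the largest norm of an orthogonal projection of $y$ onto the span of at most $k$ of the $a_j$. With $\ell:=2\log(10npM/\alpha)$ and a constant $K_o$, define
\begin{align*}
 \hat k_c&:=\dim V_c(X'_t)+K_o\,\ell\,\bigl(\|h_{c,1/2}-g_c(X)\|^2/\sigma^2+\ell^2\bigr),\\
 \hat G_c&:=\|X-g_c(X)\|_{(\hat k_c)}+\sigma(\hat k_c\ell)^{1/2}+\|h_{c,t}-g_c(X)\|+\|X-g_c(X)\|/n .
\end{align*}
Let $\hat\KK$ be given by (\ref{Gamma}) and (\ref{Khat}), but now with
$$
 w_t:=\sigma\sqrt{2\ell/t},\qquad \hat b_c:=K_o\bigl(t\hat G_c^2+\sigma\sqrt\ell\,\hat G_c\bigr).
$$

\begin{theorem}\label{thm:poly}
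There are universal constants $K_o$, $K$ and $\tau_o>0$ such that the following holds. Let $\tau\in(0,\tau_o]$, $t:=\tau/\ell^2$ and $B:=\sigma^2\ell^3/\tau$. For every $\theta$, with probability at least $1-\alpha/n$, we have $\KK(\theta)\subset\hat\KK$ and
\begin{align*}
 \max_{c\in\hat\KK}R(c)&\ \le\ (1+K\tau)R_*+K\sqrt{BR_*}+KB,\\
 \max_{c\in\hat\KK}L(c)&\ \le\ (1+K\tau)L_*+K\sqrt{BL_*}+KB .
\end{align*}
For the Lasso path, Corollary~\ref{cor:path} holds with this construction and this risk bound, provided that $t\ge1/n$.
\end{theorem}

\paragraph{Remark.}
If $p$ and $M$ are polynomial in $n$, we obtain (\ref{level})--(\ref{quality}) with $A_n=1$ and $B_n=\log^3n$, for every design and every signal. The best power of the logarithm lies between $1/2$ and $3$, and we have not determined it. The construction of Section~\ref{sec:lip} needs only two refits per candidate. The present one involves a search over subsets, so it shows what is statistically possible rather than what is fast to compute.

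%========================
\section{Proofs}\label{sec:proofs}
%========================

Replacing $g_c$ by $g_c(\sigma\,\cdot)/\sigma$, we assume that $\sigma=1$. We write $r_c:=\sqrt{R(c)}$ and $d_{c,t}:=\|h_{c,t}-\theta\|$. The labels (A1)--(A5) refer to Section~\ref{sec:aux}.

\subsection{Exponential inequalities}

Let $Z\sim\NN_n(0,I_n)$, and let $P_W$ denote the orthogonal projection onto a subspace $W$. The first lemma is the usual union bound of Gaussian model selection.

\begin{lemma}\label{lem:union}
Fix $b\in\R^n$ and $y\ge1$. With probability at least $1-2e^{-y}$, for all $j\ge0$ and all $W$ spanned by $b$ and $j$ of the vectors $a_1,\dots,a_p$,
$$
 \|P_WZ\|\ \le\ 3\sqrt{j\log(ep)+y}.
$$
\end{lemma}

\begin{proof}
By (A1), $\|P_WZ\|$ exceeds $\sqrt{j+1}+\sqrt{2(j\log(ep)+y)}$ with probability at most $(ep)^{-j}e^{-y}$. There are at most $p^j$ such subspaces. Sum over $j$.
\end{proof}

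The next bound controls the dimension of a polyhedral fit by its variance alone, whatever its bias. It rests on the Gaussian change of variables formula, as in Ramer (1974).

\begin{proposition}\label{prop:dim}
Let $g$ be polyhedral, $Y=\mu+Z$ with $\mu\in\R^n$, and $v^2:=\Ex\|g(Y)-\Ex g(Y)\|^2$. There is a universal constant $K_1\ge1$ such that for $y\ge1$,
$$
 \Pr\bigl(\dim V(Y)>K_1(v^2+y)\log(ep)\bigr)\ \le\ 4e^{-y}.
$$
\end{proposition}

\begin{proof}
Put $k:=\dim V(Y)$ and $\gamma(z):=g(\mu+z)-\Ex g(Y)$. By (A5), the map $z\mapsto z+\gamma(z)$ is Lipschitz and injective, and its Jacobian determinant is $2^{\dim V(\mu+z)}$ almost everywhere. The change of variables formula gives
$$
 \Ex\Bigl[2^k\exp\bigl(-\ip{Z}{\gamma(Z)}-\|\gamma(Z)\|^2/2\bigr)\Bigr]\ \le\ 1 .
$$
So with probability at least $1-e^{-y}$,
$$
 k\log2\ \le\ \ip{Z}{\gamma(Z)}+\|\gamma(Z)\|^2/2+y .
$$
The vector $\gamma(Z)$ lies in the span of $\Ex g(Y)$ and $k$ of the $a_j$. By Lemma~\ref{lem:union}, with probability at least $1-2e^{-y}$,
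$$
 \ip{Z}{\gamma(Z)}\ \le\ 3\sqrt{k\log(ep)+y}\;\|\gamma(Z)\|\ \le\ \tfrac12k\log2+K\|\gamma(Z)\|^2\log(ep)+y .
$$
Finally, $\|\gamma(Z)\|\le v+\sqrt{2y}$ with probability at least $1-e^{-y}$, by (A1). Combining the three bounds proves the claim.
\end{proof}

\subsection{Proofs of the main results}

\paragraph{Proof of Proposition~\ref{prop:coupling}.}
The right side of (\ref{fix}) is a contraction in $h$, with constant $\kappa(1-\rho)=t$. So there is a unique solution. It is a continuous function of $X'_t$ and hence independent of $\eps''_t$. The identity
\begin{equation}\label{key}
 X'_t+(1-\rho)h_{c,t}\ =\ \theta+\eps'_t+(1-\rho)(h_{c,t}-\theta)
\end{equation}
and the Lipschitz property give the inequality. \hfill$\Box$

\paragraph{Proof of Theorem~\ref{thm:intervals}.}

\emph{Step I: the good event.} Let $E$ be the event that, for all $c,c'\in\CC$,
\begin{itemize}
\item[(i)] $\bigl|\,\|g_c(\theta+e)-\theta\|-r_c\bigr|\le\eta$ for $e\in\{\eps,\eps'_t,\eps'_{1/2}\}$;
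\item[(ii)] $|\ip{\eps''_t}{h_{c,t}-h_{c',t}}|\le\sqrt{2x}\,\|h_{c,t}-h_{c',t}\|$;
\item[(iii)] $|\ip{\eps''_{1/2}}{h_{c,1/2}-\theta}|\le\sqrt{2x}\,d_{c,1/2}$;
\item[(iv)] $\bigl|\,\|\eps''_{1/2}\|^2-n\bigr|\le2(\sqrt{nu}+u)$.
\end{itemize}
We use (A1) for (i) and (A2) for (iv). For (ii) and (iii) we use the independence in Proposition~\ref{prop:coupling} and the bound $2\Phi(-\sqrt{2x})\le e^{-x}$. This gives
$$
 \Pr(E^{\rm c})\ \le\ \bigl(6M+M^2/2+M\bigr)e^{-x}+2e^{-u}\ \le\ \alpha .
$$
From now on we argue on $E$.

By (i) and Proposition~\ref{prop:coupling}, for $s\in\{t,1/2\}$,
\begin{equation}\label{dr}
 |d_{c,s}-r_c|\le s\,d_{c,s}+\eta,\quad\text{and hence}\quad d_{c,s}\le2(r_c+\eta),\quad r_c\le\tfrac32d_{c,s}+\eta .
\end{equation}
Moreover $q_s^2\ge s/\kappa$, and
$$
 \hat R_s(c)\ =\ d_{c,s}^2-\frac2{q_s}\ip{\eps''_s}{h_{c,s}-\theta}+\frac{\|\eps''_s\|^2-n}{q_s^2}.
$$
The last term does not depend on $c$. So (ii) gives
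\begin{equation}\label{diff}
 \bigl|\hat R_t(c)-\hat R_t(c')-(d_{c,t}^2-d_{c',t}^2)\bigr|\ \le\ 2w_t\|h_{c,t}-h_{c',t}\|\ \le\ 2w_t(d_{c,t}+d_{c',t}).
\end{equation}

\emph{Step II: the pilot bound.} Write $d=d_{c,1/2}$ and $w=w_{1/2}$. By (iii) and (iv), $|\hat R_{1/2}(c)-d^2|\le2wd+\zeta$. Equivalently,
$$
 (d-w)^2\ \le\ \hat R_{1/2}(c)+\zeta+w^2\ \le\ (d+w)^2+2\zeta .
$$
Together with (\ref{dr}) this yields
\begin{equation}\label{pilot}
 r_c\ \le\ \hat r_c\ \le\ 3r_c+4\eta+3w+\tfrac32\sqrt{2\zeta}.
\end{equation}
In particular, $(\hat r_c+\eta)^2\le K(R(c)+\sqrt{nu}+x)$.

\emph{Step III: conclusion.} By (\ref{dr}) and (\ref{pilot}),
$$
 |d_{c,t}^2-R(c)|\ \le\ \bigl(2t(r_c+\eta)+\eta\bigr)(3r_c+2\eta)\ \le\ 6(tr_c+\eta)(r_c+\eta)\ \le\ \hat b_c .
$$
With (\ref{diff}) this proves the first inequality of the theorem. For the second one, note that $\eta^2/t$ and $w_t^2$ are at most $KB$. Hence
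$$
 \hat b_c\ \le\ 9t(\hat r_c+\eta)^2+3\eta^2/t\ \le\ K(tR(c)+B),
$$
and $2w_t(d_{c,t}+d_{c',t})\le4w_t(r_c+r_{c'}+2\eta)\le K(\sqrt{BS}+B)$. \hfill$\Box$

\medskip
The oracle inequalities all follow from one deterministic observation.

\begin{lemma}\label{lem:det}
Let $K_2\ge1$, $B>0$ and $0<\tau\le1/(12K_2)$. Suppose that for all $c,c'$, with $S=R(c)+R(c')$,
$$
 \bigl|\hat R_t(c)-\hat R_t(c')-R(c)+R(c')\bigr|\ \le\ \hat\Gamma(c,c')\ \le\ K_2\bigl(\tau S+\sqrt{BS}+B\bigr).
$$
If $\hat R_t(c)-\hat R_t(c')\le2\hat\Gamma(c,c')$ for all $c'$, then
$$
 R(c)\ \le\ (1+K\tau)R_*+K\sqrt{BR_*}+KB ,
$$
where $K$ depends only on $K_2$. If in addition $|\sqrt{L(c')}-r_{c'}|\le K_2\sqrt B$ for all $c'$, the same inequality holds with $L$ in place of $R$.
\end{lemma}

\begin{proof}
Take $c'\in\KK(\theta)$ and put $\Delta:=R(c)-R_*$. Then
$$
 \Delta\ \le\ 3\hat\Gamma(c,c')\ \le\ 3K_2\bigl(2\tau R_*+\tau\Delta+\sqrt{2BR_*}+\sqrt{B\Delta}+B\bigr).
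$$
Now use $3K_2\tau\Delta\le\Delta/4$ and $3K_2\sqrt{B\Delta}\le\Delta/4+9K_2^2B$. For the losses, insert the risk bound into $L(c)\le(r_c+K_2\sqrt B)^2$ and use $\sqrt{R_*}\le\sqrt{L_*}+K_2\sqrt B$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:oracle}.}
On $E$, every $c\in\KK(\theta)$ satisfies $\hat R_t(c)-\hat R_t(c')\le\hat\Gamma(c,c')$ for all $c'$. This proves (\ref{level}). Inequalities (\ref{oracleR}) and (\ref{oracleL}) follow from Lemma~\ref{lem:det} with $\tau=t$ and $t_o:=1/(12K_2)$, using (i) with $e=\eps$.

For the stated $t$ we have $B\le K(u+2)B_n$. The set $\hat\KK$ grows as $\alpha$ decreases. So for every $\alpha'<\alpha$, the bounds for level $\alpha'$ also hold for the level $\alpha$ set, with probability at least $1-\alpha'$. This gives (\ref{quality}). \hfill$\Box$

\paragraph{Proof of Corollary~\ref{cor:path}.}
Let $c=[\lambda]$, $e:=X-g_c(X)$ and $f:=g_c(X)-g_\lambda(X)$. Then $e/c\in\partial P(g_c(X))$ and $(e+f)/\lambda\in\partial P(g_\lambda(X))$. Monotonicity of $\partial P$ gives $\|f\|^2\le(\lambda/c-1)\ip ef$, so $\|f\|\le n^{-3}\|e\|$. Therefore $|\sqrt{R(\lambda)}-r_c|\le n^{-3}(\sqrt n+r_c)$, and
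\begin{equation}\label{grid}
 |R(\lambda)-R(c)|\ \le\ 3t\bigl((\sqrt n+r_c)/n\bigr)^2\ \le\ 6t(1+R(c)).
\end{equation}
On $E$ the middle term is at most $\hat b_c$, by (\ref{pilot}). If $\lambda$ minimizes $R$ over $\Lambda$, it follows that $R(c)-R(c')\le\hat b_c\le\hat\Gamma(c,c')$ for all $c'\in\CC$. Hence $\lambda\in\hat\Lambda$.

For $\lambda\in\hat\Lambda$, Lemma~\ref{lem:det} bounds $R([\lambda])$ in terms of $\min_\CC R$. Since $t\le1/12$, (\ref{grid}) shows that $\min_\CC R\le(1+12t)\min_\Lambda R+12t$. One more application of (\ref{grid}) passes from $R([\lambda])$ to $R(\lambda)$. \hfill$\Box$

\paragraph{Proof of Theorem~\ref{thm:lower}.}
Let $Z_1\sim\NN(0,1)$ and $\delta:=\varepsilon^2/3$. Choose $a>0$ with $2\Phi(-a)\le\delta$, and $c_1>0$ with $c_1^4\le1/12$ and $\exp(c_1^4)\le1+\delta/2$. Define
\begin{gather*}
 r:=\min\bigl(c_1n^{1/4},\sqrt{\log p}\bigr),\qquad N:=\bigl\lceil e^{r^2/2+(a+1)r}\bigr\rceil,\qquad b:=r+a+3,\\
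 \gamma:=\Ex(Z_1-a-3)_+,\qquad k:=\lfloor\gamma r\rfloor,\qquad d:=n-k .
\end{gather*}
We take $n_o$, and hence $r$, large in terms of $\varepsilon$. In particular $d\ge n/2$ and $N+k\le e^{r^2}\le p$.

\emph{Step I: the design.} There are unit vectors $v_1,\dots,v_N\in\R^d$ with
\begin{equation}\label{code}
 \max_{i\ne j}|\ip{v_i}{v_j}|\le\frac1r,\qquad \frac1{N(N-1)}\sum_{i\ne j}e^{r^2\ip{v_i}{v_j}}\le1+\delta .
\end{equation}
To see this, draw them independently and uniformly from $\{\pm d^{-1/2}\}^d$. By Hoeffding's inequality, the first condition fails with probability at most $N^2e^{-d/(2r^2)}\le e^{-r^2}$. The average in the second condition has mean $\cosh(r^2/d)^d\le e^{r^4/n}\le1+\delta/2$. So the second condition fails with probability at most $(1+\delta/2)/(1+\delta)$. The two bounds add up to less than one.

We view $\R^d$ as the first $d$ coordinates of $\R^n$. The columns of $D$ are $v_1/b,\dots,v_N/b$, the last $k$ standard basis vectors, and zeros. By (A5), $g_\lambda$ acts on the last $k$ coordinates by soft thresholding at $\lambda$. On the first $d$ coordinates it acts by
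$$
 f_\lambda(y):=y-\Pi_{\lambda Q}(y),\qquad Q:=\{z\in\R^d:|\ip{v_i}{z}|\le b\ \text{for all }i\}.
$$
We abbreviate by $f_\lambda$ its value at the first $d$ coordinates of $X$. Put $\xi_i:=\ip{v_i}{X}$ and $\theta_j:=rv_j$.

\emph{Step II: at each $\theta_j$, all optimal $\lambda$ are smaller than $2$.} Under $\theta_j$ we have $\xi_j\sim\NN(r,1)$, and $|\Ex\xi_i|\le1$ for $i\ne j$. Consider the event
$$
 F:=\{\xi_j<-b\}\cup\bigl\{\max_{i\ne j}|\xi_i|>b\bigr\}.
$$
Its probability is at most $Ne^{-(b-1)^2/2}\le2e^{-r}$.

The variable $\|f_1\|$ is the distance to $Q$, so it is $1$-Lipschitz. It vanishes on $\{\xi_j\le b\}\setminus F$, which has probability at least $1/2$. Thus $(\Ex\|f_1\|)^2\le\frac12\Ex\|f_1\|^2$, and (A1) gives $\Ex\|f_1\|^2\le2$.

We always have $\ip{v_j}{f_1}\ge\xi_j-b$. Distinguishing the cases $\xi_j>b$ and $\xi_j\le b$, we find
$$
 \ip{v_j}{f_1}\ \ge\ (\xi_j-b)_+-\|f_1\|1_F .
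$$
By the Cauchy--Schwarz inequality, $\Ex\ip{v_j}{f_1}\ge\gamma-2e^{-r/2}$. Each of the last $k$ coordinates contributes at most $1$ to the risk. Hence
$$
 R(1)\ \le\ r^2-2r\,\Ex\ip{v_j}{f_1}+2+k\ \le\ r^2-\gamma r+4re^{-r/2}+2 .
$$

Now let $\lambda\in[2,\infty]$. Then $\|f_\lambda\|\le\|f_1\|$, and $f_\lambda=0$ unless $\max_i|\xi_i|>2b$. This event has probability at most $Ne^{-(2b-r)^2/2}\le2e^{-r}$. So $\Ex\|f_\lambda\|\le2e^{-r/2}$, and
$$
 R(\lambda)\ \ge\ r^2-4re^{-r/2}\ >\ R(1).
$$
The set $\KK(\theta_j)$ is nonempty, because $R$ is continuous in $\lambda$. Thus (\ref{level}) implies
\begin{equation}\label{must}
 \Pr_{\theta_j}\bigl(\hat\KK\cap(0,2)\ne\emptyset\bigr)\ \ge\ 1-\alpha\quad\text{for all }j .
\end{equation}

\emph{Step III: the mixture is close to $\Pr_0$.} We use the truncated second moment method, as in Ingster and Suslina (2003). The likelihood ratio of $N^{-1}\sum_j\Pr_{\theta_j}$ with respect to $\Pr_0$ is at least
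$$
 U:=\frac1N\sum_{j=1}^Ne^{r\xi_j-r^2/2}\,1\{\xi_j\le r+a\}.
$$
We have $\Ex_0U=\Phi(a)$. By (\ref{code}) and $\Phi(a-r)\le e^{-(r-a)^2/2}$,
$$
 \Ex_0U^2\ \le\ N^{-1}e^{r^2}\Phi(a-r)+1+\delta\ \le\ e^{-r}+1+\delta .
$$
So the total variation distance between the mixture and $\Pr_0$ is at most
$$
 \Ex_0(1-U)_+\ \le\ \bigl(e^{-r}+\delta+2\Phi(-a)\bigr)^{1/2}\ \le\ \varepsilon .
$$
By (\ref{must}), $\Pr_0(\hat\KK\cap(0,2)\ne\emptyset)\ge1-\alpha-\varepsilon$.

\emph{Step IV: the risks at $\theta=0$.} For $\lambda<2$, the last $k$ coordinates alone give
$$
 R(\lambda)\ \ge\ k\,\Ex(|Z_1|-2)_+^2\ \ge\ c_o\min\bigl(n^{1/4},\sqrt{\log p}\bigr).
$$
Finally, all columns of $D$ have norm at most one, so $\|g_n(X)\|\le(\|X\|-n)_+$. By (A1), $R(n)\le2e^{-(n-\sqrt n)^2/2}\le e^{-n}$. \hfill$\Box$

\paragraph{Proof of Theorem~\ref{thm:poly}.}
We fix $c$ and drop it from the notation where possible. Put
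\begin{gather*}
 \bar g:=\Ex g(X),\qquad v^2:=\Ex\|g(X)-\bar g\|^2\le R(c),\qquad m:=K_1\ell(v^2+\ell^2),\\
 h:=h_{c,t},\qquad \tilde g:=g(\theta+\eps'_t),\qquad \hat v:=\|h_{c,1/2}-g(X)\| .
\end{gather*}
In Steps I--IV the constants $K$ do not depend on $K_o$.

\emph{Step I: the variance can be bounded from the data.} The vector $h_{c,1/2}$ is a function of $\eps'_{1/2}$, whose coordinates have correlation $1/2$ with those of $\eps$. By (A4),
$$
 \Ex\hat v^2\ \ge\ \Ex\bigl\|g(X)-\Ex(g(X)\mid\eps'_{1/2})\bigr\|^2\ \ge\ \tfrac34v^2 .
$$
Since $h_{c,1/2}=2g(X'_{1/2})$, the variable $\hat v$ is a $3$-Lipschitz function of $(\eps,\xi)$. By (A1), with probability at least $1-2e^{-\ell}$,
\begin{equation}\label{e1}
 v\ \le\ 2\bigl(\hat v+3+3\sqrt{2\ell}\bigr).
\end{equation}

\emph{Step II: dimensions.} By Proposition~\ref{prop:coupling}, $g(X'_t)=(1-t)h$ has total variance at most
$$
 (1-t)^2\,\Ex\|h-\theta\|^2\ \le\ \Ex\|\tilde g-\theta\|^2\ =\ R(c).
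$$
Apply Proposition~\ref{prop:dim} with $y=\ell^2$. Each of the bounds
\begin{equation}\label{e2}
 \dim V(\theta+\eps'_t)\le m,\qquad \dim V(X'_t)\le K_1\ell\,(R(c)+\ell^2)
\end{equation}
fails with probability at most $4e^{-\ell^2}$.

\emph{Step III: the loss of the replicate.} The function $z\mapsto\|g(\theta+z)-\theta\|^2$ has gradient $2P_V(g-\theta)$ almost everywhere, where $V$ and $g$ are evaluated at $\theta+z$. We have
$$
 \|P_V(g-\theta)\|\ \le\ \|g-\bar g\|+\|\bar g-\theta\|_{(m)}+r_c\,1\{\dim V>m\}.
$$
In $L^\ell$, the first term has norm at most $v+K\sqrt\ell$, by (A3). The indicator has norm at most $(4e^{-\ell^2})^{1/\ell}\le1/n$. So (A3) and Markov's inequality show that, with probability at least $1-e^{-\ell}$,
\begin{equation}\label{e3}
 \bigl|\,\|\tilde g-\theta\|^2-R(c)\bigr|\ \le\ K\sqrt\ell\,\bigl(v+\sqrt\ell+\|\bar g-\theta\|_{(m)}+r_c/n\bigr).
\end{equation}

\emph{Step IV: coverage.} Let $E'$ be the event on which the following hold for all candidates: (\ref{e1})--(\ref{e3}); conditions (i) and (ii) from the proof of Theorem~\ref{thm:intervals}, with $x=\ell$ and $\kappa=1$; and
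$$
 \|g(X)-\bar g\|\le v+\sqrt{2\ell},\qquad\|\eps\|\le\sqrt n+\sqrt{2\ell},\qquad\|\eps\|_{(k)}\le3\sqrt{(k+1)\ell}\ \text{ for all }k .
$$
By the previous steps, (A1) and Lemma~\ref{lem:union}, $E'$ fails with probability at most $22M^2e^{-\ell}\le\alpha/n$. We argue on $E'$, where (\ref{dr}) and (\ref{diff}) hold as before.

If $K_o$ is large enough, (\ref{e1}) gives $\hat k\ge\dim V(X'_t)+m$. Then $v+\sqrt\ell$ and $\|\eps\|_{(\hat k)}$ are at most $K(\hat k\ell)^{1/2}\le K\hat G$. For any $y\in\R^n$,
$$
 \|y-\theta\|_{(\hat k)}\ \le\ \|y-g(X)\|+\|g(X)-X\|_{(\hat k)}+\|\eps\|_{(\hat k)} .
$$
We apply this with $y=\bar g$ and $y=h$. We also use $r_c\le\|X-g(X)\|+\sqrt n+K\sqrt\ell$. The result is
\begin{equation}\label{G}
 \|\bar g-\theta\|_{(m)}+\|h-\theta\|_{(\hat k)}+(\sqrt n+r_c)/n\ \le\ K\hat G .
\end{equation}
So the right side of (\ref{e3}) is at most $K\sqrt\ell\,\hat G$.

Next, $h-\tilde g$ lies in $W:=V(X'_t)+V(\theta+\eps'_t)$, which by (\ref{e2}) is spanned by at most $\hat k$ of the $a_j$. Put $J:=\ip{h-\tilde g}{h-\theta}$. By (\ref{key}) and the firm nonexpansiveness in (A5),
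$$
 \|h-\tilde g\|^2\ \le\ tJ\ \le\ t\,\|h-\tilde g\|\,\|P_W(h-\theta)\| .
$$
Hence $J\le t\|h-\theta\|^2_{(\hat k)}$, and
$$
 0\ \le\ 2J-\|h-\tilde g\|^2\ =\ \|h-\theta\|^2-\|\tilde g-\theta\|^2\ \le\ 2t\|h-\theta\|^2_{(\hat k)}\ \le\ Kt\hat G^2 .
$$
Altogether $|d_{c,t}^2-R(c)|\le K(t\hat G^2+\sqrt\ell\,\hat G)\le\hat b_c$ if $K_o$ is large enough. By (\ref{diff}), the intervals with half-widths $\hat\Gamma(c,c')$ cover all risk differences. In particular $\KK(\theta)\subset\hat\KK$.

\emph{Step V: the oracle inequalities.} By (i) and (\ref{dr}), the quantities $\hat v$, $\|h-\theta\|$ and $\|g(X)-\theta\|$ are at most $K(r_c+\sqrt\ell)$. With (\ref{e2}) this gives $\hat k\le K\ell(R(c)+\ell^2)$. Since
$$
 \|X-g(X)\|_{(\hat k)}\ \le\ \|g(X)-\theta\|+\|\eps\|_{(\hat k)},
$$
we obtain $\hat G\le K\ell(r_c+\ell)$. For $t=\tau/\ell^2$ and $\tau\le1$ it follows that
$$
 \hat\Gamma(c,c')\ \le\ K\Bigl(\tau(S+\ell^2)+\sqrt{\ell^3/\tau}\,(\sqrt S+\ell)\Bigr)\ \le\ K\bigl(\tau S+\sqrt{BS}+B\bigr).
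$$
Lemma~\ref{lem:det} now yields both oracle inequalities.

For the Lasso path, (\ref{G}) shows that the middle term of (\ref{grid}) is at most $\hat b_c$ if $K_o$ is large enough. So the proof of Corollary~\ref{cor:path} applies unchanged. \hfill$\Box$

%========================
\section{Auxiliary results}\label{sec:aux}
%========================

We list the classical facts used above. Throughout, $Z$ is a standard Gaussian vector in a Euclidean space and $y>0$.

\paragraph{(A1) Concentration.}
If $F$ is $\kappa$-Lipschitz, then ${\rm Var}\,F(Z)\le\kappa^2$ and $\Pr\bigl(F(Z)-\Ex F(Z)>\kappa\sqrt{2y}\bigr)\le e^{-y}$; see Boucheron et al.\ (2013, Theorems 3.20 and 5.6). If also $F\ge0$, it follows that with probability at least $1-2e^{-y}$,
$$
 \bigl|F(Z)-(\Ex F(Z)^2)^{1/2}\bigr|\ \le\ \kappa(1+\sqrt{2y}).
$$

\paragraph{(A2) Chi-squared tails.}
We have $\Pr\bigl(|\chi^2_n-n|>2\sqrt{ny}+2y\bigr)\le2e^{-y}$ (Laurent and Massart, 2000, Lemma~1).

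\paragraph{(A3) Moments.}
If $F$ is locally Lipschitz with a gradient of polynomial growth and $s\ge2$, then (Pisier, 1986, Theorem~2.2)
$$
 \bigl(\Ex|F(Z)-\Ex F(Z)|^s\bigr)^{1/s}\ \le\ \tfrac\pi2\sqrt s\,\bigl(\Ex\|\nabla F(Z)\|^s\bigr)^{1/s}.
$$

\paragraph{(A4) Maximal correlation.}
Let $Z'=\rho Z+\sqrt{1-\rho^2}\,Z''$, where $Z''$ is an independent copy of $Z$. Then ${\rm Var}\,\Ex(F(Z)\mid Z')\le\rho^2\,{\rm Var}\,F(Z)$ for square integrable $F$. This is the inequality of Gebelein (1941). In any dimension it follows from the Hermite expansion of $F$.

\paragraph{(A5) Projections.}
For a nonempty closed convex set $Q$, the map $g={\rm id}-\Pi_Q$ is firmly nonexpansive:
$$
 \|g(z)-g(z')\|^2\ \le\ \ip{g(z)-g(z')}{z-z'}.
$$
The Lasso fit is of this form with $Q=\{z:\|D^\top z\|_\infty\le\lambda\}$. If $Q$ is a polyhedron, then $\R^n$ is the finite disjoint union of the sets ${\rm relint}(F)+N_F$, where $F$ runs through the faces of $Q$ and $N_F$ is the normal cone along $F$. On such a set, $\Pi_Q$ is the projection onto the affine hull of $F$, and $g(z)\in N_F$. So in its interior the Jacobian of $g$ is the orthogonal projection onto $V={\rm span}(N_F)$, which is spanned by the normals $a_j$ that are active on $F$. See Tibshirani and Taylor (2012, Section~2).

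\begin{thebibliography}{99}\small
\bibitem{a} \textsc{Baraud, Y.} (2004). Confidence balls in Gaussian regression. \textsl{Ann.\ Statist.} \textbf{32}, 528--551.
\bibitem{b} \textsc{Barnhard, H.} (2026). Assumption-lean shrinkage and model averaging for spatial parameters. arXiv:2606.12324.
\bibitem{c} \textsc{Bayle, A., Janson, L.} and \textsc{Mackey, L.} (2026). The relative instability of model comparison with cross-validation. \textsl{ICML}; arXiv:2508.04409.
\bibitem{d} \textsc{Bellec, P.C.} (2018). Optimal bounds for aggregation of affine estimators. \textsl{Ann.\ Statist.} \textbf{46}, 30--59.
\bibitem{e} \textsc{Bellec, P.C.} and \textsc{Zhang, C.-H.} (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \textsl{Ann.\ Statist.} \textbf{49}, 1864--1903.
\bibitem{f} \textsc{Birg\'e, L.} and \textsc{Massart, P.} (2001). Gaussian model selection. \textsl{J.\ Eur.\ Math.\ Soc.} \textbf{3}, 203--268.
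\bibitem{g} \textsc{Boucheron, S., Lugosi, G.} and \textsc{Massart, P.} (2013). \textsl{Concentration Inequalities}. Oxford University Press.
\bibitem{h} \textsc{Cai, T.T.} and \textsc{Low, M.G.} (2006). Adaptive confidence balls. \textsl{Ann.\ Statist.} \textbf{34}, 202--228.
\bibitem{i} \textsc{Cui, G.} and \textsc{Yang, Y.} (2026). Model selection and averaging: signal strength, ordering, and oracle risks. arXiv:2611.29189.
\bibitem{j} \textsc{Gebelein, H.} (1941). Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. \textsl{Z.\ Angew.\ Math.\ Mech.} \textbf{21}, 364--379.
\bibitem{k} \textsc{Hansen, P.R., Lunde, A.} and \textsc{Nason, J.M.} (2011). The model confidence set. \textsl{Econometrica} \textbf{79}, 453--497.
\bibitem{l} \textsc{Ingster, Yu.I.} and \textsc{Suslina, I.A.} (2003). \textsl{Nonparametric Goodness-of-Fit Testing under Gaussian Models}. Springer.
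\bibitem{m} \textsc{Kissel, N.} and \textsc{Lei, J.} (2022). Black-box model confidence sets using cross-validation with high-dimensional Gaussian comparison. arXiv:2211.04958.
\bibitem{n} \textsc{Laurent, B.} and \textsc{Massart, P.} (2000). Adaptive estimation of a quadratic functional by model selection. \textsl{Ann.\ Statist.} \textbf{28}, 1302--1338.
\bibitem{o} \textsc{Lei, J.} (2020). Cross-validation with confidence. \textsl{J.\ Amer.\ Statist.\ Assoc.} \textbf{115}, 1978--1997.
\bibitem{p} \textsc{Leiner, J., Duan, B., Wasserman, L.} and \textsc{Ramdas, A.} (2025). Data fission: splitting a single data point. \textsl{J.\ Amer.\ Statist.\ Assoc.} \textbf{120}, 135--146.
\bibitem{q} \textsc{Li, K.-C.} (1989). Honest confidence regions for nonparametric regression. \textsl{Ann.\ Statist.} \textbf{17}, 1001--1008.
\bibitem{r} \textsc{Nguyen, H.Q., Bostan, E.} and \textsc{Unser, M.} (2018). Learning convex regularizers for optimal Bayesian denoising. \textsl{IEEE Trans.\ Signal Process.} \textbf{66}, 1093--1105.
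\bibitem{s} \textsc{Oliveira, N.L., Lei, J.} and \textsc{Tibshirani, R.J.} (2021). Unbiased risk estimation in the normal means problem via coupled bootstrap techniques. arXiv:2111.09447.
\bibitem{t} \textsc{Pisier, G.} (1986). Probabilistic methods in the geometry of Banach spaces. \textsl{Lecture Notes in Math.} \textbf{1206}, 167--241.
\bibitem{u} \textsc{Ramer, R.} (1974). On nonlinear transformations of Gaussian measures. \textsl{J.\ Funct.\ Anal.} \textbf{15}, 166--187.
\bibitem{v} \textsc{Robins, J.} and \textsc{van der Vaart, A.} (2006). Adaptive nonparametric confidence sets. \textsl{Ann.\ Statist.} \textbf{34}, 229--253.
\bibitem{w} \textsc{Rohde, A.} and \textsc{D\"umbgen, L.} (2013). Statistical inference for the optimal approximating model. \textsl{Probab.\ Theory Related Fields} \textbf{155}, 839--865; arXiv:0802.3276.
\bibitem{x} \textsc{Tibshirani, R.J.} and \textsc{Taylor, J.} (2012). Degrees of freedom in lasso problems. \textsl{Ann.\ Statist.} \textbf{40}, 1198--1232.
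\end{thebibliography}
\end{document}
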